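\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CI}{\mathcal C}
\newcommand{\T}{\top}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf How much randomization does design-based inference need? A sharp logarithmic threshold in stratified experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Design-based inference takes its justification from the random draw of one treatment allocation, usually out of exponentially many. We determine how many allocations are needed. Suppose that one allocation of $n$ units is drawn uniformly from a fixed list of $N$. We require a confidence interval for the sample average treatment effect to have coverage $1-\alpha$ for all bounded potential outcomes, including outcomes chosen with knowledge of the list. We measure its expected length when outcomes are independent and identically distributed within strata. The optimal length decreases exponentially in $N$, at an explicit rate $I(\alpha)$, until it reaches the order $n^{-1/2}$. There is therefore a sharp threshold at $N=\log n/\{2I(\alpha)\}$, which is $13.9\log n$ at the $95\%$ level. Below it, no design and no analysis gives root-$n$ length at any population. Above it, an explicit interval does. Once $N/\log n\to\infty$, an interval with finite-sample coverage has the same asymptotic length as the Wald interval with the sharp variance estimator under full stratified randomization. Thus $\log_2\log n+O(1)$ random bits are necessary and sufficient for root-$n$ design-based inference with arbitrarily heterogeneous effects, and any diverging number of further bits gives the sharp variance.
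\end{abstract}

\section{Introduction}
\label{s:intro}

In the framework of \citet{neyman1923} and \citet{fisher1935}, the potential outcomes are fixed and every probability statement refers to the random allocation of treatments. Much recent work seeks the shortest intervals that this single source of randomness can justify. \citet{agl2014} found the sharp upper bound on the variance of the difference in means, and \citet{im2021} built a causal bootstrap on it. \citet{yzl2024} carried both to stratified experiments. These guarantees are asymptotic. For bounded outcomes, \citet{sandoval2026} and \citet{freidling2026} give intervals with finite-sample coverage, at the cost of larger constants. All of these analyses use a design with exponentially many possible allocations.

How much of that randomness is needed? The question goes back to the dispute between Fisher and \citet{student1938}. It arises whenever randomization is restricted for the sake of balance \citep{mr2012,kasy2016}, or is generated from a short seed. For Fisher's sharp null hypothesis, a randomization test can reject once there are about $1/\alpha$ allocations, and \citet{krieger2020} study its power as their number grows. For the average of heterogeneous effects, existing theory suggests a far larger number. If $N$ allocations treat each unit with probability one half, the covariance matrix of the assignment has trace $n/4$ and rank below $N$. Some outcome vector then inflates the variance of the difference in means by a factor of order $n/N$. This is the accidental bias of \citet{efron1971}; see also \citet{kallus2021} and \citet{ns2022}. Accordingly, the guarantees for restricted designs that we know of control the variance uniformly over outcomes and retain a great deal of randomness \citep{wl2022,harshaw2024}. We show that the right number of allocations is of order $\log n$.

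Our first contribution is a lower bound for all designs and all analyses. With a list of $N$ allocations, every interval with guaranteed coverage has expected length at least $\exp\{-I(\alpha)N-O(\log N)\}$ at every population, where
\begin{equation}
\label{eq:I}
I(x)=\int_0^x\log\frac{1-u}{1/2-u}\,\mathrm du
=x\log2-(1-x)\log(1-x)+\left(\tfrac12-x\right)\log(1-2x).
\end{equation}

Our second contribution, and the main one, is that this exponent is attained. We give an explicit interval whose coverage is guaranteed for every list, however it was chosen. For a suitable list, its expected length matches the lower bound on the exponential scale until it reaches the order $n^{-1/2}$. This locates a sharp threshold at $\log n/\{2I(\alpha)\}$ allocations. The variance calculation above does not stand in the way, because outcomes that are aligned with the list leave a trace in the observed data. The interval widens when it sees that trace.

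Our third contribution is that no efficiency need be lost. With any $N$ growing faster than $\log n$, there is an interval with finite-sample coverage whose length is asymptotically that of the sharp-variance interval of \citet{agl2014} and \citet{yzl2024}. It is a Wald interval guarded by a diagnostic. The diagnostic certifies the variance and a Lindeberg condition for the randomization distribution, although that distribution depends on unobserved outcomes.

Several ingredients come from earlier work. Requiring coverage on a large model while measuring length on a smaller one is the standard formulation of adaptive inference \citep{cl2004}. Our lower bound combines the bounds of \citet{manski1990} with the identity of \citet{pratt1961}. Worst-case estimation under a known sampling distribution is studied by \citet{cvv2020} and \citet{bc2021}, and the randomness that it requires by \citet{ceg1995}. Weighting by conditional inclusion probabilities appears in \citet{tille1998}. A procedure that may decline to answer resembles the errorless heuristics of complexity theory \citep{bt2006}. Splitting coordinates into blocks in order to derandomize a central limit theorem is familiar from \citet{mz2013}. To our knowledge, the logarithmic threshold, its constant, and the two intervals are new.

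Section~\ref{s:setup} sets up the problem, and Section~\ref{s:lower} gives the lower bound. Section~\ref{s:upper} constructs the first interval and establishes the threshold. Section~\ref{s:sharp} attains the sharp variance. Section~\ref{s:num} evaluates the threshold numerically, and Section~\ref{s:dis} concludes. All proofs are in the Supplementary Material that follows.

\section{Stratified Experiments with Few Allocations}
\label{s:setup}

There are $n$ units in $M$ strata. Stratum $m$ has $n_{[m]}$ units, $\pi_{[m]}=n_{[m]}/n$, and $i\in[m]$ means that unit $i$ belongs to it. Unit $i$ has potential outcomes $Y_i(1),Y_i(0)\in[0,1]$; any other known range can be rescaled. We call $Y=\{Y_i(a)\}$ a population. The target is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. Under an allocation $z\in\{0,1\}^n$ we observe $Y_i=Y_i(z_i)$. The estimator $\hat\tau$ is the average of the within-stratum differences in means, with weights $\pi_{[m]}$. Throughout, $\alpha\in(0,1/2)$ is fixed, $q_\alpha=\Phi^{-1}(1-\alpha/2)$, and logarithms are natural unless a base is shown.

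\begin{definition}[List design and honest interval]
A list design of size $N$ consists of allocations $z^1,\dots,z^N$, not necessarily distinct. An index $j$ is drawn uniformly and $z^j$ is applied. An interval $\CI$, computed from $j$ and the observed outcomes, is honest if $\pr_Y(\tau\in\CI)\geq1-\alpha$ for every population $Y\in[0,1]^{n\times2}$.
\end{definition}

Here $\pr_Y$ and $E_Y$ refer to the draw of $j$, with $Y$ fixed. A design generated from $b$ fair bits is a list design of size $2^b$. The list is public and nonrandom, and honesty covers populations that were built from it. For some of these populations the interval has to be long.

\begin{proposition}
\label{p:worst}
For every list design of size $N$ and every honest interval, $\sup_YE_Y|\CI|\geq1/(35\sqrt N)$.
\end{proposition}

So $N$ must be of order $n$ if root-$n$ length is demanded at all populations. We ask instead for short intervals when the outcomes are unrelated to the list. A \emph{working model} $Q$ makes the units independent, with $Y_i(1)\sim G_{[m]}$ and $Y_i(0)\sim F_{[m]}$ for $i\in[m]$. The distributions $G_{[m]}$ and $F_{[m]}$ are arbitrary on $[0,1]$ and unknown to the analyst. Write $E_Q$ for the expectation over both $Y$ and $j$, and define
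\[
L_n(N)=\inf\ \sup_QE_Q|\CI|,
\]
where the infimum is over list designs of size at most $N$ and honest intervals. The working model is used only to measure length. Coverage never depends on it.

\begin{condition}
\label{c:1}
The number of strata $M$ is fixed, each $n_{[m]}$ is even, and $\pi_{[m]}\geq c_0$ for a constant $c_0>0$.
\end{condition}

The case $M=1$ is the unstratified experiment. Evenness only serves to make exact balance possible.

\section{A Lower Bound on the Number of Allocations}
\label{s:lower}

Take a set $J$ of indices containing slightly more than a fraction $\alpha$ of the list. If a unit receives the same treatment under all $j\in J$, its other potential outcome is hidden from all of them. An honest interval cannot fail on the whole of $J$, so it must allow for the possible values of the hidden outcomes. Counting the hidden outcomes gives the following bound, which holds even if the analysis uses additional randomness.

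\begin{theorem}[Lower bound]
\label{t:lower}
For every list design of size $N$, every honest interval, every population $Y$, and every integer $k$ with $\alpha N<k\leq N/2$,
\begin{equation}
\label{eq:lower}
E_Y|\CI|\geq\left(\frac kN-\alpha\right)\exp\{-NI(k/N)\}.
\end{equation}
Moreover, $E_Y|\CI|\geq(1-2\alpha)2^{-N}$, and this holds even if the $N$ allocations are drawn with unequal probabilities. Consequently $L_n(N)\geq c_\alpha N^{-1}e^{-I(\alpha)N}$, where $c_\alpha>0$ depends only on $\alpha$.
\end{theorem}

Since the bound holds at every population, no choice of working model can avoid it. Its second part shows that at least order $\log n$ allocations are needed for root-$n$ length under any design.

\section{An Interval Based on Reweighting over the List}
\label{s:upper}

The idea is to analyze the data as if the design had been conditioned on $j\in J$, for every set $J$ of about $\alpha N$ indices, and to see how much the answers differ. Let $N_i^J(a)$ be the number of $j\in J$ with $z_i^j=a$. Fix positive integers $k$ and $\ell$. The procedure is as follows.

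\textbf{1. Form the weights}: For arm $a$, let $\mathcal W_a$ consist of the constant weight $w_i=1$, the reciprocal weights $w_i=1/N_i^J(a)$ for all $J$ with $|J|=k$, and the count weights $w_i=N_i^J(a)$ for all $J$ with $|J|=\ell$. A reciprocal weight is set to zero when $N_i^J(a)=0$.

\textbf{2. Measure the spread}: After drawing $j$, compute, for each stratum $m$ and arm $a$, the weighted means
\[
\sum_{i\in[m]:\,z_i^j=a}w_iY_i\ \Big/\sum_{i\in[m]:\,z_i^j=a}w_i,\qquad w\in\mathcal W_a .
\]
Let $R_j(m,a)$ be the smallest closed interval containing them. If a denominator vanishes, put $R_j(m,a)=[0,1]$; the mean of an empty arm is taken to be $1/2$. Let $\Delta_j$ be the largest of the lengths of these $2M$ intervals.

\textbf{3. Construct the confidence interval}: Let $h$ be the largest proportion of units in a stratum with $N_i^J(a)=0$, over all strata, both arms, and all $J$ with $|J|=k$. Report
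\begin{equation}
\label{eq:CI}
\CI=[\,\hat\tau-4\Delta_j-2h,\ \hat\tau+4\Delta_j+2h\,].
\end{equation}

\begin{proposition}[Coverage for every list]
\label{p:honest}
If $k+(4M+1)(\ell-1)\leq\alpha N$, then the interval \eqref{eq:CI} is honest for every $n$ and every list design of size $N$.
\end{proposition}

The proof is deterministic. It shows that, apart from a few exceptions, the interval can fail only at the $k$ allocations with the smallest spread. The list may therefore come from an optimizer or a pseudorandom generator. Its quality affects only the length.

For a good list, the reciprocal weights are nearly constant. The number of weights is exponential in $N$, but their variance is of order $1/N$. These two effects cancel, so that $\Delta_j$ is of order $n^{-1/2}$ under every working model. The term $h$ has the same exponent as the lower bound.

\begin{theorem}[Upper bound]
\label{t:upper}
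Under Condition~\ref{c:1}, for every $\eps\in(0,\alpha)$ there is a constant $C$, depending only on $(\alpha,\eps,M,c_0)$, such that for all $n$ and $N$,
\[
L_n(N)\leq C\left\{e^{-I(\alpha-\eps)N}+n^{-1/2}\right\}.
\]
\end{theorem}

The list in the proof respects any prescribed pairing of units within strata: every allocation treats exactly one member of each pair. When $N=O(\log n)$, the interval \eqref{eq:CI} is computable in time polynomial in $n$. Theorems~\ref{t:lower} and~\ref{t:upper} combine into the main result.

\begin{theorem}[Sharp threshold]
\label{t:threshold}
Assume Condition~\ref{c:1}, and let $N_n^*=\log n/\{2I(\alpha)\}$.
\begin{enumerate}
\item[(i)] If $N/N_n^*\to\gamma\in[0,1]$, then $L_n(N)=n^{-\gamma/2+o(1)}$.
\item[(ii)] If $\liminf N/N_n^*>1$, then $L_n(N)=O(n^{-1/2})$.
\end{enumerate}
\end{theorem}

The list size in the proof of (ii) can be taken to be a power of two. Hence $\log_2\log n+O(1)$ fair bits are necessary and sufficient for root-$n$ length.

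\section{Attaining the Sharp Variance}
\label{s:sharp}

We now turn to the constant in front of $n^{-1/2}$, and allow unequal propensity scores.

\begin{condition}
\label{c:2}
The number treated in stratum $m$ is a prescribed integer $\rho_{[m]}n_{[m]}$, with $c_0\leq\rho_{[m]}\leq1-c_0$.
\end{condition}

With $U$ uniform on $(0,1)$, define
\[
V(\rho;G,F)=\rho(1-\rho)\,\mathrm{var}\left\{\frac{G^{-1}(U)}{\rho}+\frac{F^{-1}(U)}{1-\rho}\right\},
\quad
\sigma_S^2(Q)=\sum_{m=1}^M\pi_{[m]}V(\rho_{[m]};G_{[m]},F_{[m]}).
\]
This is the sharp variance bound of \citet{agl2014} and \citet{yzl2024}. Their Wald interval, under full stratified randomization, has asymptotic length $2q_\alpha\sigma_S(Q)/\sqrt n$.

The construction has parameters $\eps$, $\theta$ and $\Lambda$, and two constants $C_1$ and $C_2$ that depend only on $(\alpha,M,c_0)$. Put
\[
B=\lceil1/\theta\rceil,\quad \kappa=\theta^{3/2},\quad K=\lceil\Lambda\log n\rceil,\quad k=\lceil\kappa K\rceil,\quad r=(C_1\log n)^{1/2}.
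\]

\textbf{1. Make a short list for each block}: Split each stratum into $B$ blocks whose sizes differ by at most one. Block $b$ has $\nu_b$ units, and $\pi_b=\nu_b/n$. Its number of treated units is $\rho_{[m]}\nu_b$ rounded up or down, so that these numbers add up to $\rho_{[m]}n_{[m]}$ over the stratum.

Fix a block. Write $\nu$ for its size, $\rho=\rho_1$ for its treated fraction, and $\rho_0=1-\rho$. Take allocations $x^1,\dots,x^K\in\{0,1\}^\nu$ of the block, each treating $\rho\nu$ units. For $J\subset\{1,\dots,K\}$ with $|J|=k$, let $p^J_{ii'}(a,a')$ be the proportion of $j\in J$ with $(x_i^j,x_{i'}^j)=(a,a')$. We require two properties, which Lemma~\ref{l:list} shows can be met.
\begin{enumerate}
\item[(L1)] On any set of at most four of the $K$ allocations, the proportion of units with any given treatment pattern is within $4\nu^{-1/3}$ of its probability under independent Bernoulli$(\rho)$ assignment.
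\item[(L2)] For each $J$ of size $k$ there is a set $D_J$ of at most $2K$ units such that $p^J_{ii'}(a,a')\geq\rho_a\rho_{a'}/2$ for all distinct $i,i'\notin D_J$ and all $a,a'$.
\end{enumerate}

\textbf{2. Combine the blocks}: A vector $(l_b)\in\{1,\dots,K\}^{MB}$ selects one allocation in each block. Choose a list of $N=O(MBK/\eps^2)$ such vectors with the following property. Every event of the form $\{\sum_bf_b(l_b)>0\}$, with arbitrary real functions $f_b$, has frequency on the list within $\eps$ of its probability under independent uniform $l_b$. Such a list exists by (T4) in the Supplementary Material. Draw one of its members.

\textbf{3. Run a diagnostic in each block}: Let $\Xi$ be the $K\times\nu$ matrix with entries $x_i^l-\rho$. Consider the following $K\times K$ matrices $W$, with tolerances $\delta_W$:
\begin{itemize}
\item the identity, with $\delta_W=\eps$;
\item $\mathrm{diag}(\one_T)$ for every set $T$ of size $\lceil\theta K\rceil$, with $\delta_W=\eps$;
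\item $W_0=\one\one^\T/K$, with $\delta_W=\eps/B$.
\end{itemize}
Put $\Gamma=\Xi^\T W\Xi/K$. For $j\in J$, define the $\nu\times\nu$ matrix $A=A(j,J,W)$ by
\[
A_{ii'}=\frac{\Gamma_{ii'}}{\nu\,\rho_a\rho_{a'}\,p^J_{ii'}(a,a')},\qquad a=x_i^j,\quad a'=x_{i'}^j,
\]
for distinct $i,i'\notin D_J$, and $A_{ii'}=0$ otherwise. Let $\bar Y_{j,a}$ be the mean of arm $a$ under $x^j$. The allocation $x^j$ \emph{passes} if its observed outcomes satisfy both of the following.
\begin{enumerate}
\item[(D1)] For every $l$ and $a$, the mean outcome over $\{i:x_i^j=x_i^l=a\}$ is within $r/\sqrt\nu$ of $\bar Y_{j,a}$.
\item[(D2)] For every $J\ni j$ of size $k$, every $W$, and all $u_0,u_1$ with $|u_a-\bar Y_{j,a}|\leq2r/\sqrt\nu$, the residuals $e_i=Y_i-u_{x_i^j}$ satisfy $e^\T Ae\leq\delta_W$.
\end{enumerate}

\textbf{4. Construct the confidence interval}: Let $\hat\tau_b$ be the difference in means in block $b$. Let $\hat V_b$ be $V$ evaluated at the block's treated fraction and the empirical distributions of its two arms. Put $\hat\tau_B=\sum_b\pi_b\hat\tau_b$, $\hat\sigma^2=\sum_b\pi_b\hat V_b$ and $\alpha'=\alpha-C_2\eps^{1/4}$. If every block passes, report
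\begin{equation}
\label{eq:wald}
\hat\tau_B\pm\left(q_{\alpha'}\hat\sigma+C_2\eps^{1/4}\right)/\sqrt n .
\end{equation}
Otherwise report $[-1,1]$.

\begin{remark}
If the blocks of each stratum have the same treated fraction, then $\hat\tau_B=\hat\tau$. The quadratic form in (D2) estimates the off-diagonal part of a second moment of the randomization distribution, conditionally on $j\in J$. The three kinds of $W$ control the variance, the tails and the mean of that distribution.
\end{remark}

\begin{theorem}[Sharp variance with logarithmically many allocations]
\label{t:sharp}
Assume Conditions~\ref{c:1} and~\ref{c:2}, and let $\eta>0$. There are $\eps,\theta,\Lambda,C$ and $n_0$, depending only on $(\eta,\alpha,M,c_0)$, such that the following holds for every $n\geq n_0$. The list above has at most $C\log n$ allocations, each treating exactly $\rho_{[m]}n_{[m]}$ units in stratum $m$. The interval is honest. For every working model $Q$,
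\[
\sqrt n\,E_Q|\CI|\leq2q_\alpha\sigma_S(Q)+\eta .
\]
In particular, if $N/\log n\to\infty$, there are list designs of size at most $N$ and honest intervals with $\sqrt n\,E_Q|\CI|\leq2q_\alpha\sigma_S(Q)+o(1)$, uniformly in $Q$.
\end{theorem}

The coverage in Theorem~\ref{t:sharp} has no error term. It needs no lower bound on the variance, no non-lattice condition, and no condition on how the two potential outcomes are coupled.

\section{Numerical Illustration}
\label{s:num}

Table~\ref{tab:1} evaluates the threshold. At the $95\%$ level, a thousandfold increase in the number of units raises it by $96$ allocations. For a million units it is $192$ allocations, or fewer than eight bits. Balanced complete randomization of the same units uses about a million bits. The entries are values of the leading term $N_n^*$. They are not finite-sample recommendations, and we have not run simulations.

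\begin{table}[ht]
\centering
\caption{The threshold $N_n^*=\log n/\{2I(\alpha)\}$, rounded to the nearest integer.\label{tab:1}}
\begin{tabular}{ccccc}
\toprule
$\alpha$ & $I(\alpha)$ & $n=10^3$ & $n=10^6$ & $n=10^9$\\
\midrule
0.10 & 0.07488 & 46 & 92 & 138\\
0.05 & 0.03597 & 96 & 192 & 288\\
0.01 & 0.00698 & 495 & 989 & 1484\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion and future work}
\label{s:dis}

Randomization does two jobs. It makes an estimator accurate at every population, and by Proposition~\ref{p:worst} that takes at least order $n$ allocations. It also makes a confidence statement valid at every population. We have shown that the second job can be done with order $\log n$ allocations and no fewer, while keeping root-$n$ length for outcomes that are unrelated to the design.

Some questions remain. Theorem~\ref{t:sharp} reaches the sharp length only up to $\eta$ when $N$ is a fixed multiple of $\log n$, and we do not know whether a fixed multiple can reach it exactly. The constants in that theorem are large, so it establishes what is possible and is not yet a practical method. Our length bounds assume a fixed number of strata. It would be useful to treat many small strata, and lists that are optimized for balance on continuous covariates.

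\appendix
\section*{Supplementary Material}

\section{Standard results}

We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, and $H(x)=-x\log x-(1-x)\log(1-x)$.

\begin{enumerate}
\item[(T1)] \citep{hoeffding1963} If $X_i$ are independent with ranges of lengths $b_i$, then $\sum_i(X_i-EX_i)$ is sub-Gaussian with variance proxy $\sum_ib_i^2/4$. The same holds for a sum sampled without replacement. The maximum absolute value of $p$ centered sub-Gaussian variables with proxy $v$ has mean at most $\{2v\log(2p)\}^{1/2}$.
\item[(T2)] \citep[Hanson--Wright inequality;][]{rv2013} If $\zeta_i$ are independent and centered with $|\zeta_i|\leq1$, and $A$ has zero diagonal, then
$\pr(|\zeta^\T A\zeta|>t)\leq2\exp\{-c\min(t^2/\|A\|_F^2,\ t/\|A\|)\}$, with $c>0$ universal.
\item[(T3)] \citep{goldstein2010} If $X_b$ are independent and centered with total variance $v>0$, then the $L^1$ Wasserstein distance between $\sum_bX_b$ and $\mathcal N(0,v)$ is at most $\sum_bE|X_b|^3/v$. In particular it is at most $\max_b\|X_b\|_\infty$, which also covers $v=0$.
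\item[(T4)] \citep[Theorem 8.3.23]{vershynin2018} For a class of events of Vapnik--Chervonenkis dimension at most $d$, the largest difference between probability and frequency in $N$ independent draws has mean at most $C(d/N)^{1/2}$, with $C$ universal. The sets $\{f>0\}$, with $f$ in a $d$-dimensional vector space of functions, form such a class. In Step 2 of Section~\ref{s:sharp}, $d\leq MBK$, so every $N\geq C^2MBK/\eps^2$ admits a list with the stated property.
\end{enumerate}

For $1\leq k\leq N/2$, put $p_k=\prod_{t=0}^{k-1}(N/2-t)/(N-t)$. The integrand in \eqref{eq:I} is positive and increasing, and $-\log p_k$ is the sum of its values at $0,1/N,\dots,(k-1)/N$. Therefore
\begin{equation}
\label{eq:pk}
\exp\{-NI(k/N)\}\leq p_k\leq\exp[-NI\{(k-1)/N\}].
\end{equation}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition~\ref{p:worst}]
Let $\psi(x)=\max\{-1,\min(x,1)\}/2$ and $s=1/(8\sqrt N)$. Let $\omega_1,\dots,\omega_N$ be independent and uniform on $[-s,s]$. Consider the random population
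\[
Y_i(1)=\tfrac12+\psi\Big\{\sum_l\omega_l(1-z_i^l)\Big\},\qquad
Y_i(0)=\tfrac12-\psi\Big(\sum_l\omega_lz_i^l\Big).
\]
Under $z^j$, the observed outcomes do not depend on $\omega_j$. The unobserved outcome of unit $i$ involves $\psi(X_i+\omega_j)$, where $X_i$ is a centered function of $(\omega_l)_{l\neq j}$ with variance at most $Ns^2/3=1/192$. Thus $\pr(|X_i|>1/2)\leq1/48$. By Markov's inequality, with probability at least $23/24$, at least half of the units have $|X_i|\leq1/2$.

On that event, $\tau$ is an increasing function of $\omega_j$ with slope at least $1/4$, while $\CI$ does not depend on $\omega_j$. The conditional probability of coverage given $(\omega_l)_{l\neq j}$ is then at most $2|\CI|/s$. Averaging over $\omega$ and $j$ gives $1-\alpha\leq1/24+2E|\CI|/s$. Since $\alpha<1/2$, we get $E|\CI|\geq11s/48\geq1/(35\sqrt N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
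Let $P_j$ be the probability of index $j$. For a nonempty set $J$, put $P(J)=\sum_{j\in J}P_j$, and let $h_J$ be the proportion of units whose treatment is constant over $j\in J$. Each such unit has one potential outcome that no $j\in J$ reveals. As these outcomes vary over $[0,1]$, the value of $\tau$ sweeps an interval of length $h_J$, and the data under each $j\in J$ remain those of $Y$.

Let $\CI_j$ be the interval reported for these data. For each $t$ in the swept interval, honesty gives $\sum_{j\in J}P_j\,\pr(t\in\CI_j)\geq P(J)-\alpha$, where $\pr$ refers to any additional randomness. Integrating over $t$ gives
\begin{equation}
\label{eq:key}
E_Y|\CI|\geq h_J\{P(J)-\alpha\}.
\end{equation}

Suppose $P_j=1/N$, and choose $J$ uniformly among the sets of size $k$. Each unit has the same treatment in at least $\lceil N/2\rceil$ allocations. Hence the mean of $h_J$ is at least $\binom{\lceil N/2\rceil}k/\binom Nk\geq p_k$. With \eqref{eq:pk} and \eqref{eq:key}, this proves \eqref{eq:lower}.

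For general $P_j$, each unit splits the indices into two sets according to its treatment. There are $2^{N-1}$ unordered splits, so one of them is shared by a proportion at least $2^{1-N}$ of the units. Take $J$ to be its more probable side. Then \eqref{eq:key} gives $E_Y|\CI|\geq2^{1-N}(1/2-\alpha)$.

For large $N$, take $k=\lfloor\alpha N\rfloor+2$ in \eqref{eq:lower} and use that $I$ is Lipschitz near $\alpha$. For bounded $N$, use the second bound. This gives $E_Y|\CI|\geq c_\alpha N^{-1}e^{-I(\alpha)N}$ for every $Y$. The right side decreases in $N$, so it also bounds $L_n(N)$.
\end{proof}

\section{Proofs for Section~\ref{s:upper}}

\begin{proof}[Proof of Proposition~\ref{p:honest}]
Fix the population, a stratum $m$ and an arm $a$. Write $v_i=Y_i(a)$ for $i\in[m]$, and let $\mu$ be the mean of the $v_i$. Put $S_j=\{i\in[m]:z_i^j=a\}$ and $R_j=R_j(m,a)$, and abbreviate $N_i^J(a)$ to $N_i^J$. We use two facts.

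\emph{(a) At most $k-1$ indices have $\max R_j<\mu-h$, and at most $k-1$ have $\min R_j>\mu+h$.} This is trivial if $h=1$. Otherwise, for any $J$ of size $k$,
\[
\sum_{j\in J}\sum_{i\in S_j}\frac{v_i}{N_i^J}=\sum_{i\in[m]:\,N_i^J>0}v_i ,
\]
and the same identity holds with $v_i$ replaced by $1$. The mean of $v_i$ over $\{i:N_i^J>0\}$ is therefore a convex combination of points of the intervals $R_j$, $j\in J$. That mean is within $h$ of $\mu$, which proves (a).

\emph{(b) There are no sets $J,J'$ of size $\ell$ with $\max_{j\in J}\max R_j<\min_{j\in J'}\min R_j$.} Indeed,
\[
\sum_{j\in J}\sum_{i\in S_j}N_i^{J'}v_i=\sum_{i\in[m]}N_i^JN_i^{J'}v_i=\sum_{j\in J'}\sum_{i\in S_j}N_i^Jv_i ,
\]
and the same holds with $v_i$ replaced by $1$. If $\sum_iN_i^JN_i^{J'}>0$, the mean of $v_i$ with weights $N_i^JN_i^{J'}$ is a convex combination of points of $R_j$, $j\in J$. It is also a convex combination of points of $R_j$, $j\in J'$. If the sum is zero, all these intervals equal $[0,1]$. Either way, (b) follows.

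Let $J_0$ consist of $k+\ell-1$ indices with the smallest $\Delta_j$, and put $\Delta^*=\max_{j\in J_0}\Delta_j$. The set $J_0$ does not depend on $(m,a)$. By (a), at least $\ell$ members of $J_0$ have $\max R_j\geq\mu-h$, and hence $\min R_j\geq\mu-h-\Delta^*$. By (b), at most $\ell-1$ indices have $\max R_j<\mu-h-\Delta^*$. Symmetrically, at most $\ell-1$ have $\min R_j>\mu+h+\Delta^*$.

Discard $J_0$, together with these exceptions for all $2M$ pairs $(m,a)$. At most $k+(4M+1)(\ell-1)\leq\alpha N$ indices are discarded. Every remaining $j$ has $\Delta_j\geq\Delta^*$, so $\mu$ is within $h+\Delta_j$ of $R_j$. The interval $R_j$ contains the unweighted arm mean, which is therefore within $h+2\Delta_j$ of $\mu$. This holds for every $(m,a)$, so $|\hat\tau-\tau|\leq4\Delta_j+2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix $C'>0$. We construct a list of each even size $N$ with $N_0\leq N\leq C'\log n$, where $N_0$ is a large constant. Constants may depend on $(\alpha,\eps,M,c_0,C')$. This suffices. A general $N$ can be reduced to the largest even integer not exceeding $\min[N,\,2+\log n/\{2I(\alpha-\eps)\}]$, which changes the asserted bound by at most a constant factor. For sizes below $N_0$, the interval $[-1,1]$ satisfies the bound.

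Take $k=\lceil(\alpha-\eps)N\rceil+1$ and $\ell=\lceil\eps N/(8M+2)\rceil$. For $N\geq4/\eps$, these satisfy the condition of Proposition~\ref{p:honest}. By \eqref{eq:pk}, $p_k\leq e^{-I(\alpha-\eps)N}$.

\emph{The list.} Pair the units within strata. Independently for each pair, give one member a treatment pattern $(z_i^1,\dots,z_i^N)$ that is uniform among patterns with $N/2$ ones. Give the other member the complementary pattern. Fix a stratum, of size $\nu$, and an arm $a$. For each $J$ and $i$, the count $N_i^J=N_i^J(a)$ is hypergeometric, with mean $|J|/2$ and variance at most $|J|/4$.

For $|J|=k$, the number of units with $N_i^J=0$ is a sum of independent indicators, one per pair, with total mean $\nu p_k$. The exponential of this number has mean at most $\exp\{(e-1)\nu p_k\}$. So the number exceeds $2\nu p_k+2N$ with probability at most $e^{-2N}$.

Rescale the count weights to $w_i=2N_i^J/\ell$, and the nonzero reciprocal weights to $w_i=k/(2N_i^J)$. For the former, $E(w_i-1)^2\leq1/\ell$. For the latter, $|w_i-1|\leq4|N_i^J-k/2|/k$ when $N_i^J\geq k/4$. The opposite event has probability at most $e^{-k/8}$ by (T1). Hence $E(w_i-1)^2\leq4/k+k^2e^{-k/8}$.

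In both cases $E(w_i-1)^2\leq D/N$ for a constant $D$, and $(w_i-1)^2\leq N^2$. By (T1) applied to the pairs,
\begin{equation}
\label{eq:w}
\sum_{i\in[m]}(w_i-1)^2\leq(D+1)\nu/N
\end{equation}
fails with probability at most $\exp(-\nu/N^6)$. There are at most $4M2^N$ choices of stratum, arm and weight, and $\nu\geq c_0e^{N/C'}$. If $N_0$ is large, a union bound shows that some list satisfies \eqref{eq:w} for all of them and has $h\leq2p_k+2N/(c_0n)$. Fix such a list.

\emph{The length.} Fix $j$. Each set $S_j=\{i\in[m]:z_i^j=a\}$ has $\nu/2$ members. By \eqref{eq:w}, the mean $\bar w$ of a weight over $S_j$ is at least $1/2$ when $N_0$ is large. The weighted mean minus the unweighted mean equals $\sum_{i\in S_j}g_iY_i$, where $g_i=(w_i-\bar w)/(\bar w|S_j|)$. These coefficients satisfy
\[
\sum_ig_i=0,\qquad\sum_ig_i^2\leq16(D+1)/(N\nu).
\]
Under $Q$, the $Y_i$ with $i\in S_j$ are independent and identically distributed. So this difference is centered and sub-Gaussian with proxy $O\{1/(Nn)\}$. The spread $\Delta_j$ is at most twice the largest absolute value of at most $4M2^N$ such differences. By (T1), $E_Q\Delta_j=O(n^{-1/2})$. Therefore $E_Q|\CI|=O(n^{-1/2}+p_k+N/n)$, uniformly in $Q$. Since $N/n=O(n^{-1/2})$, the theorem follows.
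\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
In case (i), Theorem~\ref{t:lower} gives $L_n(N)\geq n^{-\gamma/2+o(1)}$. Theorem~\ref{t:upper} gives the matching upper bound on letting $\eps\downarrow0$, because $I$ is continuous. In case (ii), choose $\eps$ so small that $NI(\alpha-\eps)\geq(\log n)/2$ for all large $n$, and apply Theorem~\ref{t:upper}.
\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}

The parameters are chosen in the order $\eps,\theta,\Lambda$, and then $n\to\infty$. We always take $\theta\leq\eps$, $\sqrt\kappa\leq\eps$ and $\kappa\leq\alpha/4$. The constants $c$ and $C$ depend only on $(\alpha,M,c_0)$. Terms $o(1)$ are uniform over populations, working models, blocks and allocations.

Note that $K\to\infty$ and that $K$ is of order $\log\nu$. For large $n$, the treated fraction of every block lies in $[c_0/2,1-c_0/2]$. On that range, $V$ is bounded, is Lipschitz in $\rho$, and satisfies
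\begin{equation}
\label{eq:lip}
|V(\rho;G,F)-V(\rho;G',F')|\leq C(\|G-G'\|_1+\|F-F'\|_1).
\end{equation}
This is because the quantile functions are bounded and $\|G^{-1}-G'^{-1}\|_1=\|G-G'\|_1$. The next four lemmas concern one block and hold for all large $n$.

\begin{lemma}
\label{l:list}
If $\Lambda\geq C/\kappa$, there are allocations satisfying (L1) and (L2).
\end{lemma}

\begin{proof}
Draw $x^1,\dots,x^K$ independently by complete randomization. For (L1), reveal the chosen allocations one at a time. Given the units that match the pattern so far, the number that also match in the next allocation is hypergeometric. By (T1), it deviates from its mean by more than $\nu^{2/3}$ with probability at most $2\exp(-2\nu^{1/3})$. A union bound over $O(K^4)$ events gives (L1) with probability tending to one.

Call a pair of units bad for $J$ if it violates the inequality in (L2) for some $a,a'$. Under independent Bernoulli$(\rho)$ entries, a pair is bad with probability at most $4e^{-ck}$, and disjoint pairs are independent. Under complete randomization, a pattern on $2K$ given units has probability at most $(1-2K/\nu)^{-2K}$ times its Bernoulli probability. Over $k$ allocations, this factor is at most $2$ for large $n$. Hence the probability that some $J$ has $K$ disjoint bad pairs is at most
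\[
2^K\nu^{2K}\cdot2(4e^{-ck})^K=2(8\nu^2e^{-ck})^K .
\]
This tends to zero when $c\kappa\Lambda\geq3$. Let $D_J$ consist of the units in a maximal family of disjoint bad pairs.
\end{proof}

\begin{lemma}
\label{l:norm}
We have $\|\Xi\|^2\leq\nu$. If $W$ is diagonal, then $\|A\|_F\leq C/\sqrt K$ and $\|A\|\leq C/(\sqrt\kappa K)$. If $W=W_0$, then $\|A\|\leq\|A\|_F\leq C/K$.
\end{lemma}

\begin{proof}
The matrix $\Xi\Xi^\T/\nu$ has diagonal entries $\rho(1-\rho)\leq1/4$. By (L1), its other entries are $O(\nu^{-1/3})$. This proves the first claim. Each $W$ is an orthogonal projection, so $\|\Gamma\|\leq\nu/K$ and $\|\Gamma\|_F\leq(\mathrm{rank}\,W)^{1/2}\nu/K$. By (L2), $|A_{ii'}|\leq C|\Gamma_{ii'}|/\nu$, which gives both Frobenius bounds.

Let $W$ be diagonal. Write $A=A^0+A^1$, where $A^0$ is obtained from $A$ by replacing $p^J_{ii'}(a,a')$ with $\rho_a\rho_{a'}$. Then $\nu A^0$ is the off-diagonal part of $D\Gamma D$ for a diagonal matrix $D$ with bounded entries. Hence $\|A^0\|\leq C/K$. By (L2),
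\[
\|A^1\|_F^2\leq C\nu^{-2}\sum_{a,a'}\sum_{i,i'}\Gamma_{ii'}^2\{p^J_{ii'}(a,a')-\rho_a\rho_{a'}\}^2 .
\]
Suppose for a moment that the patterns of $i$ and $i'$ had independent Bernoulli entries. Then $K\Gamma_{ii'}$ would be a sum of at most $K$ independent, centered, bounded terms. Likewise $k\{p^J_{ii'}(a,a')-\rho_a\rho_{a'}\}$ would be a sum of $k$ such terms. The fourth moments of $\Gamma_{ii'}$ and $p^J_{ii'}(a,a')-\rho_a\rho_{a'}$ would be at most $C/K^2$ and $C/k^2$.

When a fourth power is expanded, each term involves at most four allocations. By (L1), the actual averages over all $(i,i')$ therefore differ from these moments by $O(\nu^{-1/3})=o(K^{-2})$. The Cauchy--Schwarz inequality now gives $\|A^1\|_F^2\leq C/(Kk)\leq C/(\kappa K^2)$.
\end{proof}

Fix a population. Let $\tau_b$ be the average effect in the block. Let $V_b$ be $V$ evaluated at $\rho$ and the block's two finite-population distribution functions. Write $\hat\tau_{b,l}$ and $\hat V_{b,l}$ for the estimates under $x^l$, and put $t_l=\sqrt\nu(\hat\tau_{b,l}-\tau_b)$.

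\begin{lemma}[The diagnostic certifies the moments]
\label{l:cert}
For every population, $K^{-1}\sum_l|\hat V_{b,l}-V_b|=o(1)$. If at least $\alpha K/2$ of the allocations pass, then for every $T$ of size $\lceil\theta K\rceil$,
\[
\frac1K\sum_lt_l^2\leq V_b+2\eps,\qquad
\frac1K\sum_{l\in T}t_l^2\leq C\eps,\qquad
\Big(\frac1K\sum_lt_l\Big)^2\leq\frac{2\eps}B .
\]
\end{lemma}

\begin{proof}
For $f\in[0,1]^\nu$, the mean of $f$ over arm $a$ of $x^l$ differs from its block mean by $\pm(\Xi f)_l/(\nu\rho_a)$. Since $\|\Xi\|^2\leq\nu$, the squares of these differences sum over $l$ to at most $C$. Apply this to the indicators of $Y_i(a)\leq y$, integrate over $y\in[0,1]$, and use \eqref{eq:lip}. This gives $K^{-1}\sum_l|\hat V_{b,l}-V_b|\leq C/\sqrt K$.

Now suppose that at least $\alpha K/2$ allocations pass. The same bound with $f_i=Y_i(a)$ shows that some passing $j_0$ has both arm means within $C/\sqrt K$ of the block means. Put $u_a=\bar Y_{j_0,a}$. Let $j$ be any passing allocation. Both $j$ and $j_0$ observe the same outcomes on $\{i:x_i^j=x_i^{j_0}=a\}$. Applying (D1) to each of them gives $|u_a-\bar Y_{j,a}|\leq2r/\sqrt\nu$. So the single pair $(u_0,u_1)$ is allowed in (D2) for every passing $j$.

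Define
\[
s_i=\frac{Y_i(1)-u_1}{\rho_1}+\frac{Y_i(0)-u_0}{\rho_0}.
\]
Each row of $\Xi$ sums to zero, so $t=\Xi s/\sqrt\nu$. Choose any set $J$ of $k$ passing allocations. Let $\tilde s$ be $s$ with its entries in $D_J$ set to zero, and put $\tilde t=\Xi\tilde s/\sqrt\nu$. Then $\max_l|t_l-\tilde t_l|\leq CK/\sqrt\nu=o(1)$.

Let $e^j$ be the residual vector under $x^j$. Among the $j\in J$, a pair of distinct units outside $D_J$ receives treatments $(a,a')$ with frequency $p^J_{ii'}(a,a')$. This frequency cancels the same factor in the denominator of $A$. Therefore
\[
\frac{\tilde t^\T W\tilde t}K
=\frac1\nu\sum_i\Gamma_{ii}\tilde s_i^2+\frac1k\sum_{j\in J}(e^j)^\T A(j,J,W)\,e^j
\leq\frac1\nu\sum_i\Gamma_{ii}s_i^2+\delta_W .
\]

It remains to bound the diagonal sum. Put $\bar\xi_i=K^{-1}\sum_l(x_i^l-\rho)$. Since $\|\Xi\|^2\leq\nu$, we have $\nu^{-1}\sum_i\bar\xi_i^2\leq1/K$. There are three cases.
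\begin{itemize}
\item If $W$ is the identity, then $\Gamma_{ii}=\rho(1-\rho)+(1-2\rho)\bar\xi_i$. The mean of the $s_i$ is $o(1)$ by the choice of $u$. So the diagonal sum is $\rho(1-\rho)$ times the variance of the $s_i$, plus $o(1)$. Among couplings with given marginals, the co-monotone one has the largest covariance. Hence the sum is at most $V_b+o(1)$.
\item If $W=\mathrm{diag}(\one_T)$, then $\Gamma_{ii}\leq|T|/K$. The sum is at most $C\theta+o(1)$.
\item If $W=W_0$, then $\Gamma_{ii}=\bar\xi_i^2$. The sum is $o(1)$.
\end{itemize}
Finally, $(t^\T Wt/K)^{1/2}\leq(\tilde t^\T W\tilde t/K)^{1/2}+o(1)$. The three stated bounds follow.
\end{proof}

\begin{lemma}[The diagnostic is passed under working models]
\label{l:pass}
There is a choice of $C_1$ such that, given $\eps$, if $\theta$ is small enough and then $\Lambda$ is large enough, each $x^j$ fails with probability at most $1/n$ under every working model.
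\end{lemma}

\begin{proof}
Given $x^j$, the observed outcomes are independent. Let $\mu_a$ be their mean in arm $a$ under $Q$. By (L1), each of the $2K$ sets in (D1) has at least $c\nu$ members; the choice $l=j$ gives the whole arm. By (T1), with $C_1$ large, all the corresponding sample means are within $r/(2\sqrt\nu)$ of $\mu_a$, except with probability $2Kn^{-2}$. On this event (D1) holds, and every $u$ allowed in (D2) has $|u_a-\mu_a|\leq3r/\sqrt\nu$.

Let $\one_a$ be the indicator vector of arm $a$. Write $e=\zeta+d$, where $\zeta_i=Y_i-\mu_{x_i^j}$ and $d=\sum_a(\mu_a-u_a)\one_a$. We bound the three terms of
\[
e^\T Ae=\zeta^\T A\zeta+2\zeta^\T Ad+d^\T Ad .
\]

\emph{The first term.} By (T2) and Lemma~\ref{l:norm}, $\zeta^\T A\zeta>\delta_W/2$ has probability at most $2\exp(-c\eps\sqrt\kappa K)$ for diagonal $W$. For $W_0$ the probability is at most $2\exp(-c\eps K/B)$. There are at most $\exp[\{H(\kappa)+H(\theta)+o(1)\}K]$ pairs $(J,W)$ of the first kind, and at most $\exp[\{H(\kappa)+o(1)\}K]$ of the second. Since $\kappa=\theta^{3/2}$ and $B\leq2/\theta$, as $\theta\to0$,
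\[
H(\kappa)+H(\theta)=o(\sqrt\kappa),\qquad H(\kappa)=o(1/B).
\]
For small $\theta$, the union bound is therefore at most $e^{-c'K}$, where $c'>0$ does not depend on $\Lambda$. This is at most $n^{-2}$ for large $\Lambda$.

\emph{The second term.} It is at most $\delta_W/4$, for all allowed $u$, provided that $|\zeta^\T A\one_a|\leq\delta_W\sqrt\nu/(48r)$ for both $a$. The squared Euclidean norm of $A\one_a$ is at most $C\nu/(\kappa K^2)$. By (T1), each of these inequalities fails with probability at most
\[
2\exp(-c\delta_W^2\kappa K^2/r^2)\leq2\exp(-c\delta_W^2\kappa\Lambda K/C_1).
\]
For large $\Lambda$ this is at most $e^{-3K}$. There are at most $4^{K+1}$ choices of $(J,W,a)$, so the total probability is at most $n^{-2}$ for large $\Lambda$.

\emph{The third term.} It is at most $9r^2\|A\|\leq CC_1/(\sqrt\kappa\Lambda)$, which is below $\delta_W/4$ for large $\Lambda$.

Thus (D1) and (D2) both hold, except with probability $(2K+2)n^{-2}\leq1/n$.
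\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Choose $\theta$ and $\Lambda$ as in Lemmas~\ref{l:list} and~\ref{l:pass}. By (T4), the list has size $O(\log n)$. By construction, its allocations have the prescribed numbers of treated units. Write $\pr_*$ for probability under independent uniform indices $l_b$.

\emph{Coverage.} Fix a population. The interval can fail only when every block passes. Suppose first that, in some block, fewer than $\alpha K/2$ allocations pass. By Step 2, that block passes with frequency at most $\alpha/2+\eps$ on the list. This is at most $\alpha$ for small $\eps$, and coverage follows.

Otherwise, Lemma~\ref{l:cert} applies to every block. Put $\bar V=\sum_b\pi_bV_b$ and
\[
S=\sqrt n(\hat\tau_B-\tau)=\sum_b\sqrt{\pi_b}\,t_b(l_b),
\]
where $t_b(l)$ is $t_l$ for block $b$. Write $t_b=t_b'+t_b''$, where $t_b''$ keeps the $\lceil\theta K\rceil$ entries of largest absolute value and $t_b'$ keeps the rest. Let $S=S'+S''$ be the corresponding decomposition. Under $\pr_*$, Lemma~\ref{l:cert} gives
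\[
|ES|\leq(2M\eps)^{1/2},\qquad\mathrm{var}(S'')\leq C\eps,\qquad v:=\mathrm{var}(S')\leq\bar V+2\eps .
\]
It also gives $\max_lt_b'(l)^2\leq C\eps/\theta$. Since $\pi_b\leq2/B\leq2\theta$, the centered summands of $S'$ are bounded by $C\sqrt\eps$.

By (T3), $S$ can be coupled with a variable $X\sim\mathcal N(0,v)$ so that $E|S-X|\leq C\sqrt\eps$. Markov's inequality then yields
\[
\pr_*\left\{|S|>q_{\alpha'}(\bar V+2\eps)^{1/2}+\eps^{1/4}\right\}\leq\alpha'+C\eps^{1/4}.
\]
The first part of Lemma~\ref{l:cert} gives $\pr_*(\hat\sigma^2<\bar V-\eps)=o(1)$. The two tails of $S$ and the event $\{\hat\sigma^2<\bar V-\eps\}$ all have the form treated in Step 2. Their total frequency on the list is therefore at most
\[
\alpha'+C\eps^{1/4}+3\eps+o(1).
\]
Outside these events, $|S|\leq q_{\alpha'}\hat\sigma+q_{\alpha'}(3\eps)^{1/2}+\eps^{1/4}$.

Choose $C_2\geq C+4$ with $C_2\geq\sqrt3\,q_{\alpha/2}+1$. Take $\eps$ so small that $\alpha'\geq\alpha/2$. Then \eqref{eq:wald} covers $\tau$ outside the three events. Their total frequency is at most $\alpha$ for all $n\geq n_0$, and $n_0$ does not depend on the population. The interval is honest.

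\emph{Length.} By Lemma~\ref{l:pass}, the interval $[-1,1]$ is reported with probability at most $MB/n$ under $Q$. For each allocation, the empirical distribution function of an arm of a block is within $C/\sqrt\nu$ of $G_{[m]}$ or $F_{[m]}$ in expected $L^1$ distance. The block's treated fraction is $\rho_{[m]}+o(1)$. By \eqref{eq:lip}, $E_Q\hat\sigma^2=\sigma_S^2(Q)+o(1)$. Jensen's inequality gives
\[
\sqrt n\,E_Q|\CI|\leq2q_{\alpha'}\sigma_S(Q)+2C_2\eps^{1/4}+o(1)\leq2q_\alpha\sigma_S(Q)+C\eps^{1/4}+o(1).
\]
For small $\eps$ and large $n$, this proves the stated bound. The last assertion of the theorem follows by letting $\eta$ tend to zero slowly enough with $n$.
\end{proof}

\end{document}
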